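\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,fullpage}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\GL}{\mathrm{GL}}

\title{Short Proofs for Testing Irreducible Characters\\ and Other Properties of Functions on Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Oono and Yoshida proved that $O(\epsilon^{-8}\log^2(1/\epsilon))$ queries suffice to test whether a bounded function on a finite group is proportional to an irreducible character.
  We give a short proof with $O(\epsilon^{-8})$ queries.
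  The tester computes a single empirical average, and its analysis uses only Schur's lemma, the Pythagorean theorem, and Chebyshev's inequality.
  A small modification brings the bound down to $O(\epsilon^{-6})$.
  We also give one-paragraph soundness proofs for their three other testability theorems.
  In particular, counting dimensions shows that unitary equivalence of $d \times d$ matrix-valued functions is testable with $O(d^2/\epsilon^2)$ queries and one-sided error, in place of $(d^{3/2}/\epsilon)^{O(d^2)}$ queries and two-sided error.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Property testing}~\cite{BLR,RS} asks how many values of a function $f$ must be read in order to tell whether $f$ has a property $\caP$ or is far from having it.
We work in the model of Oono and Yoshida~\cite{OY}.
The domain is a known finite group $G$.
The range is the closed unit disk $\bbD \subseteq \bbC$, or more generally the set $\bbD(d)$ of complex $d \times d$ matrices of Frobenius norm at most one.
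Distances are given by
\[
  \dist(f,g) = \frac12 \|f-g\|_2, \qquad \text{where} \quad \|h\|_2^2 = \E_{x \in G}\|h(x)\|_F^2,
\]
and $f$ is \emph{$\epsilon$-far} from $\caP$ if every function with the same range that has $\caP$ is at distance at least $\epsilon$ from $f$.
A \emph{tester} must accept functions that have $\caP$ and reject functions that are $\epsilon$-far from it, each with probability at least $2/3$.
It has \emph{one-sided error} if it never rejects a function that has $\caP$.
Queries return exact values, and they are the only resource counted.

Four properties are shown in~\cite{OY} to be testable with a number of queries independent of $G$.
We give simpler proofs for all four, with the same or better bounds.

\paragraph{Scalar-valued functions:}
The central result concerns functions $f:G \to \bbD$ of the form $c\chi$, where $c \in \bbC$ and $\chi$ is an irreducible character of $G$.
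\begin{itemize}
\item Proportionality to an irreducible character is testable with $O(1/\epsilon^8)$ queries (Theorem~\ref{the:character}), and even with $O(1/\epsilon^6)$ queries (Proposition~\ref{pro:six}).
The bound in~\cite{OY} is $O(\epsilon^{-8}\log^2(1/\epsilon))$.
\end{itemize}
Like Oono and Yoshida, we start from the classical equation
\begin{equation}\label{eq:weyl}
  f(x)f(y) = f(1)\E_{z \in G} f(yzxz^{-1}).
\end{equation}
Their proof quotes Weyl's characterization of its solutions~\cite{Weyl} and reduces to class functions by means of a self-corrector.
It bounds the error in~\eqref{eq:weyl} by expanding in the matrix coefficients of all irreducible representations.
Their tester first estimates $\|f\|_2^2$, and then runs a separate estimation of the right-hand side for each sampled pair $(x,y)$.

Two observations replace all of these steps.
First, \eqref{eq:weyl} is an eigenvector equation for $f$, and the operator in it is a scalar on every irreducible subspace of $\bbC^G$.
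The error can therefore be read off from the Pythagorean theorem, for an arbitrary $f$.
Second, the inner average never has to be estimated.
If we evaluate the error at two independent choices of $z$ and multiply, we get a bounded random variable whose expectation is exactly the mean square error in~\eqref{eq:weyl}.

The two other scalar properties are \emph{conjugate invariance}, meaning $f(zxz^{-1}) = f(x)$ for all $x,z$, and \emph{homomorphism}, meaning $f(xy) = f(x)f(y)$ for all $x,y$ (the zero function included).
\begin{itemize}
\item Each is testable with $O(1/\epsilon^2)$ queries and one-sided error (Theorems~\ref{the:conjugate} and~\ref{the:homomorphism}).
The bounds proved in~\cite{OY} are $O(\epsilon^{-2})$ and $O(\epsilon^{-2}\log(1/\epsilon))$, respectively.
\end{itemize}

\paragraph{Matrix-valued functions:}
Fix a known function $g:G \to \bbD(d)$.
A function $f:G \to \bbD(d)$ is \emph{unitarily equivalent} to $g$ if there is one unitary matrix $U$ with $f(x) = Ug(x)U^{-1}$ for all $x$.
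\begin{itemize}
\item Unitary equivalence to $g$ is testable with $O(d^2/\epsilon^2)$ queries and one-sided error (Theorem~\ref{the:unitary}).
The bound in~\cite{OY} is $(d^{3/2}/\epsilon)^{O(d^2)}$, with two-sided error.
\end{itemize}
The earlier proof searches for an approximation to $U$ among Haar-random matrices, and uses Weyl's integration formula and the exponential map.
We use only that the equations $f(x)U = Ug(x)$ are linear in $U$.

\paragraph{Related work:}
The closest work is~\cite{OY}, and we know of no other proof of its theorem on irreducible characters.
The idea of testing~\eqref{eq:weyl} in mean square is due to Oono and Yoshida.
So is the inequality in our Lemma~\ref{lem:defect}: its case $c = f(1)$ is their Lemma~5.4, which they also state for arbitrary functions.
Our contribution is its short proof and the tester built on it.
The tester of Section~\ref{sec:conjugate} is theirs as well, and only the analysis differs.

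Homomorphism testing goes back to Blum, Luby, and Rubinfeld~\cite{BLR}.
Bellare \emph{et al.}~\cite{BCHKS} introduced its Fourier analysis, and Ben-Or \emph{et al.}~\cite{BCLR} treated arbitrary finite groups.
As noted in~\cite{OY}, the method of~\cite{BCLR} already gives $O(1/\epsilon^2)$ queries in the present model, so that bound is not new.
Approximate matrix-valued homomorphisms are studied by Moore and Russell~\cite{MR}, Gowers and Hatami~\cite{GH}, and Mittal and Roy~\cite{MiR}.
Bouikhalene~\cite{Bou} studies the stability of equations like~\eqref{eq:weyl} under uniformly bounded errors.

The tools we use are standard.
That a conjugacy class acts as a scalar in an irreducible representation is a textbook fact~\cite{Serre}.
Estimating the square of a mean by a product of independent copies is the simplest instance of a $U$-statistic~\cite{Hoeffding}.
Charging each counterexample to a step in a chain of subspaces is familiar from learning theory; see, e.g.,~\cite{HSW}.

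\paragraph{Organization:}
Section~\ref{sec:pre} collects the background, and Section~\ref{sec:conjugate} treats conjugate invariance.
The main theorem is proved in Section~\ref{sec:character}, which relies only on Section~\ref{sec:pre}.
Section~\ref{sec:homo} applies the same inequality to homomorphisms, and Section~\ref{sec:unitary} treats unitary equivalence.

\section{Preliminaries}\label{sec:pre}

All random elements of $G$ are uniform and independent.
The space $\bbC^G$ of complex functions on $G$ carries the inner product $\langle f,g\rangle = \E_x f(x)\overline{g(x)}$.

A \emph{representation} is a homomorphism $\varphi:G \to \GL(V)$, where $V \neq \{0\}$ is a finite-dimensional complex vector space.
It is \emph{irreducible} if its only invariant subspaces are $\{0\}$ and $V$.
Its \emph{character} is $\chi_\varphi(x) = \tr\,\varphi(x)$, and its \emph{normalized character} is $\psi_\varphi = \chi_\varphi/\dim V$.
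We have $\psi_\varphi(1) = 1$, and $|\psi_\varphi(x)| \leq 1$ because the eigenvalues of $\varphi(x)$ are roots of unity.
Let $\Psi$ be the set of normalized characters of irreducible representations of $G$.

We use three facts from~\cite[Chapters~1 and~2]{Serre}.
\begin{itemize}
\itemsep=0pt
\item The space of a unitary representation is an orthogonal direct sum of irreducible invariant subspaces.
(The orthogonal complement of an invariant subspace is invariant.)
\item Schur's lemma: if $\varphi$ is irreducible, then a linear map commuting with every $\varphi(w)$ is a scalar.
(Each of its eigenspaces is invariant.)
\item If $\varphi$ is irreducible, then $\|\chi_\varphi\|_2 = 1$. This is needed only in Section~\ref{sec:homo}.
\end{itemize}

\begin{lemma}\label{lem:scalar}
  If $\varphi$ is irreducible, then $\E_z \varphi(zxz^{-1}) = \psi_\varphi(x) I$ for every $x \in G$.
\end{lemma}
\begin{proof}
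  Substituting $wz$ for $z$ shows that the average commutes with $\varphi(w)$ for every $w$.
  By Schur's lemma it is a scalar, and its trace is $\chi_\varphi(x)$.
\end{proof}

\section{Conjugate Invariance}\label{sec:conjugate}

We begin with the easiest of the four properties.
\begin{theorem}\label{the:conjugate}
  There is a one-sided error tester for conjugate invariance that makes $O(1/\epsilon^2)$ queries.
\end{theorem}
\begin{proof}
  Check $f(x) = f(zxz^{-1})$ for $\lceil 2/\epsilon^2 \rceil$ random pairs $(x,z)$, and accept if all checks pass.
  A conjugate invariant function is always accepted.

  Let $f$ be $\epsilon$-far.
  The function $g(x) = \E_z f(zxz^{-1})$ is conjugate invariant and takes values in $\bbD$.
  By Jensen's inequality,
  \[
    4\epsilon^2 \leq \|f-g\|_2^2 \leq \E_{x,z}|f(x) - f(zxz^{-1})|^2 \leq 4\Pr_{x,z}[f(x) \neq f(zxz^{-1})].
  \]
  So all checks pass with probability at most $e^{-2} < 1/3$.
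\end{proof}

\section{Testing Proportionality to an Irreducible Character}\label{sec:character}

We now come to the main theorem.
\begin{theorem}\label{the:character}
  Whether $f:G \to \bbD$ is proportional to an irreducible character can be tested with $4\lceil 1/\epsilon^8 \rceil + 1$ queries.
\end{theorem}

For $f:G \to \bbC$ and $c \in \bbC$, put
\[
  W_c(x,y,z) = f(x)f(y) - c\,f(yzxz^{-1}),
  \qquad
  \Delta_c(f) = \E_{x,y}\Bigl|\E_z W_c(x,y,z)\Bigr|^2.
\]
The tester is Algorithm~\ref{alg:character}, which estimates $\Delta_{f(1)}(f)$.
Besides $f(1)$, it reads four values per round.

\begin{algorithm}[ht]
  \caption{(Tester for proportionality to an irreducible character)}
  \label{alg:character}
  \begin{algorithmic}[1]
  \STATE Query $c := f(1)$.
  \FOR{$s := \lceil 1/\epsilon^8 \rceil$ rounds}
  \STATE Draw $x,y,z,z' \in G$ and record $X := \Re\bigl(W_c(x,y,z)\overline{W_c(x,y,z')}\bigr)$.
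  \ENDFOR
  \STATE Accept if the average of the recorded values is at most $8\epsilon^4$, and reject otherwise.
  \end{algorithmic}
\end{algorithm}

The first lemma handles functions that have the property.
\begin{lemma}\label{lem:complete}
  If $f = c\psi_\varphi$ with $\varphi$ irreducible, then $c = f(1)$ and $\Delta_c(f) = 0$.
\end{lemma}
\begin{proof}
  We have $c = f(1)$ since $\psi_\varphi(1) = 1$.
  Multiply the identity of Lemma~\ref{lem:scalar} on the left by $\varphi(y)$ and take normalized traces.
  This gives $\E_z \psi_\varphi(yzxz^{-1}) = \psi_\varphi(x)\psi_\varphi(y)$, and multiplying by $c^2$ gives $\E_z W_c(x,y,z) = 0$.
\end{proof}

The second lemma handles functions that are far from it.
\begin{lemma}\label{lem:defect}
  For all $f:G \to \bbC$ and $c \in \bbC$, we have $\Delta_c(f) \geq \|f\|_2^2 \, \min_{\psi \in \Psi}\|f - c\psi\|_2^2$.
\end{lemma}
\begin{proof}
  The translations $(R_x h)(y) = h(yx)$ form a unitary representation of $G$ on $\bbC^G$.
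  Split $\bbC^G$ into orthogonal irreducible subspaces $V_i$, with normalized characters $\psi_i \in \Psi$, and write $f = \sum_i f_i$ with $f_i \in V_i$.
  By Lemma~\ref{lem:scalar}, $\E_z R_{zxz^{-1}}$ acts on $V_i$ as the scalar $\psi_i(x)$.
  Hence, for fixed $x$ and as functions of $y$,
  \[
    \E_z W_c(x,\cdot,z) = f(x) f - c\E_z R_{zxz^{-1}} f = \sum_i \bigl(f(x) - c\psi_i(x)\bigr) f_i.
  \]
  The summands are orthogonal.
  Taking squared norms and then averaging over $x$, we obtain
  \[
    \Delta_c(f) = \sum_i \|f - c\psi_i\|_2^2\,\|f_i\|_2^2.
  \]
  The claim follows because $\sum_i \|f_i\|_2^2 = \|f\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:character}]
  Let $c = f(1)$.
  Since $z$ and $z'$ are independent, $\E X = \Delta_c(f)$.
  If $f$ has the property, then $\E X = 0$ by Lemma~\ref{lem:complete}.
  If $f$ is $\epsilon$-far, then $\|f\|_2 \geq 2\epsilon$ and $\|f - c\psi\|_2 \geq 2\epsilon$ for all $\psi \in \Psi$, because $0$ and $c\psi$ are $\bbD$-valued functions with the property.
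  So $\E X \geq 16\epsilon^4$ by Lemma~\ref{lem:defect}.

  In either case, the tester errs only if the average deviates from $\E X$ by at least $8\epsilon^4$.
  As $|X| \leq 4$, Chebyshev's inequality bounds the probability of this by $16/(64 s\epsilon^8) \leq 1/4$.
\end{proof}

This completes the proof of the theorem of Oono and Yoshida.
We add a refinement that is not used elsewhere.
It comes from the fact that $X$ has small variance when $\|f\|_2$ is small.

\begin{proposition}\label{pro:six}
  The same property can be tested with $O(1/\epsilon^6)$ queries.
\end{proposition}
\begin{proof}
  We may assume $\epsilon \leq 1/2$, since otherwise no function is $\epsilon$-far.
  Run $s = \lceil 9/\epsilon^6 \rceil$ rounds of Algorithm~\ref{alg:character}, record $Y = X - 2\epsilon^2|f(y)|^2$ instead of $X$, and accept if the average is at most $2\epsilon^4$.
  The zero function is always accepted, so let $r = \|f\|_2 > 0$.
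  We have $|Y| \leq 3|f(y)| + 2|f(yzxz^{-1})|$, and both arguments are uniform in $G$.
  Thus $\E Y^2 \leq 25r^2$.

  If $f$ has the property, then $2\epsilon^4 - \E Y = 2\epsilon^2(\epsilon^2 + r^2) \geq 4\epsilon^3 r$.
  If $f$ is $\epsilon$-far, then $r \geq 2\epsilon$ and $\E X \geq 4\epsilon^2r^2$ by Lemma~\ref{lem:defect}, so $\E Y - 2\epsilon^4 \geq 2\epsilon^2(r^2 - \epsilon^2) \geq 3\epsilon^3 r$.
  By Chebyshev's inequality, the error probability is at most $25/(9s\epsilon^6) < 1/3$.
\end{proof}

\section{Testing Homomorphism}\label{sec:homo}

Lemma~\ref{lem:defect} with $c = 1$ also yields a homomorphism tester.
\begin{theorem}\label{the:homomorphism}
  There is a one-sided error tester for homomorphism that makes $O(1/\epsilon^2)$ queries.
\end{theorem}
\begin{proof}
  Check $W_1(x,y,z) = 0$ for $\lceil 72/\epsilon^2 \rceil$ random triples, and accept if all checks pass.
  A homomorphism is always accepted, since $f(yzxz^{-1}) = f(x)f(y)f(z)f(z^{-1}) = f(x)f(y)$.

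  Let $f$ be $\epsilon$-far, and put $r = \|f\|_2$ and $\eta = (\E_{x,y,z}|W_1|^2)^{1/2}$.
  The zero function is a homomorphism, so $2\epsilon \leq r \leq 1$.
  We claim that $\eta \geq \epsilon/3$.
  \begin{itemize}
  \itemsep=0pt
  \item Suppose $r \leq 3/4$.
  The two terms of $W_1$ have $L_2$ norms $r^2$ and $r$, so $\eta \geq r - r^2 \geq r/4 \geq \epsilon/2$.
  \item Suppose $r > 3/4$, and let $\psi \in \Psi$ come from a representation of dimension $k$.
  If $k = 1$, then $\psi$ is a homomorphism and $\|f-\psi\|_2 \geq 2\epsilon$.
  If $k \geq 2$, then $\|\psi\|_2 = 1/k \leq 1/2$ and $\|f - \psi\|_2 \geq 1/4 \geq \epsilon/2$.
  Jensen's inequality and Lemma~\ref{lem:defect} give $\eta \geq \Delta_1(f)^{1/2} \geq 3\epsilon/8$.
  \end{itemize}
  Since $|W_1| \leq 2$, each check fails with probability at least $\eta^2/4 \geq \epsilon^2/36$.
  So all checks pass with probability at most $e^{-2} < 1/3$.
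\end{proof}

\section{Testing Unitary Equivalence}\label{sec:unitary}

Finally, we turn to matrix-valued functions.
\begin{theorem}\label{the:unitary}
  For every $g:G \to \bbD(d)$, there is a one-sided error tester for unitary equivalence to $g$ that makes $\lceil 3d^2/\epsilon^2 \rceil$ queries.
\end{theorem}

Algorithm~\ref{alg:unitary} simply checks the property on a random sample.

\begin{algorithm}[ht]
  \caption{(Tester for unitary equivalence to $g$)}
  \label{alg:unitary}
  \begin{algorithmic}[1]
  \STATE Draw $x_1,\ldots,x_s \in G$, where $s := \lceil 3d^2/\epsilon^2 \rceil$, and query $f$ at these points.
  \STATE Accept if some unitary $U$ satisfies $f(x_i)U = Ug(x_i)$ for all $i$, and reject otherwise.
  \end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{the:unitary}]
  A function unitarily equivalent to $g$ is always accepted.
  Let $f$ be $\epsilon$-far.
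  Two matrices in $\bbD(d)$ differ by at most $2$ in Frobenius norm, so every unitary $U$ satisfies
  \begin{equation}\label{eq:violate}
    \Pr_x[f(x)U \neq Ug(x)] \geq \dist(f,UgU^{-1})^2 \geq \epsilon^2.
  \end{equation}
  Consider the decreasing chain of linear spaces
  \[
    L_t = \{A \in M_d(\bbC) \mid f(x_i)A = Ag(x_i) \text{ for all } i \leq t\}, \qquad 0 \leq t \leq s.
  \]
  Let $p$ be the acceptance probability.
  For each $t < s$, the space $L_t \supseteq L_s$ contains a unitary matrix with probability at least $p$.
  Condition on any $x_1,\ldots,x_t$ for which it does, and fix a unitary $U \in L_t$.
  By~\eqref{eq:violate}, the next point gives $U \notin L_{t+1}$, and so lowers the dimension, with probability at least $\epsilon^2$.
  Therefore
  \[
    d^2 \geq \sum_{t=0}^{s-1} \E[\dim L_t - \dim L_{t+1}] \geq s\,p\,\epsilon^2,
  \]
  and $p \leq 1/3$.
\end{proof}

\end{document}
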